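\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title[An explicit non-periodic tiling]
{An explicit non-periodic tiling of the real line by a function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolountzakis and Lev showed that a positive integrable function can tile the
real line with a translation set which is not a finite union of periodic sets.
We give a short proof, in which the translation set is a small perturbation of
the integers written in closed form. Only calculus and the classical Poisson
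summation formula are used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Given $f\in L^1(\R)$ and a discrete set $\Lambda\subset\R$, one calls
$f+\Lambda$ a \emph{tiling at level $w$} when
\[
\sum_{\lambda\in\Lambda}f(x-\lambda)=w
\]
holds, with absolute convergence, for almost every $x$. The set $\Lambda$ is
\emph{periodic} if it is invariant under a nonzero translation. It has
\emph{bounded density} if the number of its points in a unit interval is
bounded uniformly.

Leptin and M\"uller \cite{LM91}, and independently Kolountzakis and Lagarias
\cite{KoLa96}, showed that in a tiling of bounded density by a nonzero function
of compact support, $\Lambda$ is a finite union of periodic sets. The main
theorem of Kolountzakis and Lev in \cite{KL16} says that the assumption on the
support cannot be dropped:

\begin{theorem}[\cite{KL16}]\label{thm:KL}
Some positive function in $L^1(\R)$ tiles at level $1$ with a translation set
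that has bounded density and cannot be written as a finite union of periodic
sets.
\end{theorem}

They obtained this with a Schwartz function $f$ and with
$\Lambda=\{n+\alpha(n):n\in\Z\}$, where the numbers $\alpha(n)$ are as small as
one wishes and tend to zero.

\subsection{}
The purpose of this note is to prove Theorem~\ref{thm:KL}, together with these
additional properties, by writing the translation set down.

\begin{theorem}\label{thm:main}
Let $0<\eps<\frac12$, and let
\begin{equation}\label{eq:set}
\Lambda=4\Z\,\cup\,
\Big\{3t\pm\sqrt{t^2+\eps^2}\;:\;t\in\Z+\tfrac12\Big\}.
\end{equation}
Then:
\begin{enumerate}
\item[\textup{(i)}] $\Lambda=\{n+\alpha(n):n\in\Z\}$, where $|\alpha(n)|<\eps$
and $\alpha(n)\to0$ as $|n|\to\infty$. In particular, $\Lambda$ has bounded
density.
\item[\textup{(ii)}] $\Lambda$ is not a union of periodic sets.
\item[\textup{(iii)}] There is a strictly positive Schwartz function $f$ such
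that $\sum_{\lambda\in\Lambda}f(x-\lambda)=1$ for every $x\in\R$.
\end{enumerate}
\end{theorem}

The idea is as follows. For $\eps=0$ the set \eqref{eq:set} is $\Z$. As $\eps$
grows, the two integers $2t$ and $4t$ move apart symmetrically. The resulting
change in the sum of a function over $\Lambda$ is a superposition of sums of its
second derivative over arithmetic progressions, with steps between $2$ and $4$.
If the function has only low frequencies, then each of these sums is zero.

\subsection{}
We know of two earlier routes to Theorem~\ref{thm:KL}. The proof in
\cite{KL16} follows a method of Kargaev \cite{Kar82}: the sequence $\alpha(n)$
is found by solving a nonlinear equation in a Banach space, by means of the
contraction principle.

The second route goes through zero sets of entire functions. Kurasov and Sarnak
\cite{KS20} found non-periodic sets whose counting measure has a Fourier
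transform with discrete support, and these sets were applied to tilings in
\cite{KL21}. Other constructions of such sets are due to Meyer \cite{Mey23} and
to Olevskii and Ulanovskii \cite{OU20}. The latter yields the simplest earlier
proof known to us. There $\Lambda$ is the zero set of $\sin\pi z+\delta\sin z$.
One locates the zeros by Rouch\'e's theorem, bounds the function from below away
from them, applies the residue theorem to its logarithmic derivative, and expands
that derivative into exponential series in two half-planes. Bj\"orklund
\cite{Bjo26} recently used Rouch\'e's theorem and contour integration in a
similar way, for band-limited perturbations of a trigonometric polynomial.

These works establish much more than Theorem~\ref{thm:KL}. For that theorem
itself, the set \eqref{eq:set} makes both the fixed point argument and the
complex analysis unnecessary. We have not found this example in the literature.
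Square roots also occur as nodes in the weighted summation formulas of Guinand
\cite{Gui59} and Meyer \cite{Mey16}, where, as in our proof, they are lengths of
vectors in $\R^3$.

\subsection{}
The new step is a summation formula for $\Lambda$, proved in
Section~\ref{sec:sum}. In Section~\ref{sec:tiling} we pass from this formula to
the tiling, by the same short argument as in \cite[Section~3]{KL16}.
Section~\ref{sec:open} contains remarks and open problems.


\section{A summation formula}\label{sec:sum}

\subsection{}\label{sub:points}
Write $H=\Z+\frac12$. The integers are the disjoint union of $4\Z$, of the odd
numbers $2H$, and of $4H=4\Z+2$. Since $\{3t\pm|t|\}=\{2t,4t\}$, an integer
$n\notin4\Z$ has the form $n=3t\pm|t|$ for exactly one choice of $t\in H$ and of
the sign. The corresponding point of \eqref{eq:set} is $n+\alpha(n)$, where
\begin{equation}\label{eq:alpha}
0<|\alpha(n)|=\sqrt{t^2+\eps^2}-|t|<\frac{\eps^2}{2|t|}<\eps .
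\end{equation}
Put $\alpha(n)=0$ for $n\in4\Z$. As $|t|\ge|n|/4$ in \eqref{eq:alpha}, this
proves part (i) of Theorem~\ref{thm:main}. Since $\eps<\frac12$, it also shows
that no point is listed twice in \eqref{eq:set}.

We write $\widehat\varphi(\xi)=\int_\R\varphi(x)e^{-2\pi i\xi x}\,dx$.

\begin{theorem}\label{thm:sum}
If $\varphi$ is a Schwartz function and $\widehat\varphi(\xi)=0$ for
$|\xi|\ge\frac14$, then
\[
\sum_{\lambda\in\Lambda}\varphi(\lambda)=\int_\R\varphi(x)\,dx .
\]
\end{theorem}

\subsection{}
Two classical formulas enter the proof. The first is Poisson's. For $\varphi$ as
in Theorem~\ref{thm:sum}, $b\in\R$ and $0<h\le4$, it reads
\begin{equation}\label{eq:poisson}
\sum_{n\in\Z}\varphi(b+hn)
=\frac1h\sum_{k\in\Z}\widehat\varphi(k/h)\,e^{2\pi ikb/h}
=\frac1h\int_\R\varphi(x)\,dx .
\end{equation}

The second is Archimedes' theorem that the uniform measure on a sphere projects
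to the uniform measure on a diameter. Let $\sigma$ be the area measure on the
unit sphere $S^2\subset\R^3$, normalized to have total mass one. If $\psi$ is
continuous and $v\in\R^3$ has length $r>0$, then spherical coordinates with axis
$v$ give
\begin{equation}\label{eq:arch}
\int_{S^2}\psi(v\cdot\omega)\,d\sigma(\omega)
=\frac12\int_0^\pi\psi(r\cos\theta)\sin\theta\,d\theta
=\frac1{2r}\int_{-r}^{r}\psi(u)\,du .
\end{equation}

\subsection{}
We now move the points from $\Z$ to $\Lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
For $t\in H$ and $0\le s\le\eps$, let
\[
G_t(s)=\varphi(3t+r)+\varphi(3t-r),\qquad r=\sqrt{t^2+s^2}.
\]
Differentiating in $s$, and then applying \eqref{eq:arch} with $v=(t,s,0)$, we get
\begin{equation}\label{eq:key}
G_t'(s)=\frac sr\int_{-r}^{r}\varphi''(3t+u)\,du
=2s\int_{S^2}\varphi''\big((3+\omega_1)t+\omega_2s\big)\,d\sigma(\omega).
\end{equation}
As $t$ runs over $H$, the points $(3+\omega_1)t+\omega_2s$ form an arithmetic
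progression with step $3+\omega_1\in[2,4]$. The function $\varphi''$ satisfies the
same assumptions as $\varphi$, and its integral is zero. So by
\eqref{eq:poisson},
\[
\sum_{t\in H}\varphi''\big((3+\omega_1)t+\omega_2s\big)=0
\qquad\text{for all $s$ and $\omega$.}
\]
The terms of this series are $O(t^{-2})$ uniformly in $s$ and $\omega$, because
$|(3+\omega_1)t+\omega_2s|\ge2|t|-\eps\ge|t|$. We may therefore integrate
\eqref{eq:key} over $0\le s\le\eps$ and sum over $t$ under the integral signs.
The result is
\[
\sum_{t\in H}G_t(\eps)=\sum_{t\in H}G_t(0)
=\sum_{t\in H}\big(\varphi(2t)+\varphi(4t)\big).
\]
Adding the values of $\varphi$ on $4\Z$ to both sides gives
$\sum_{\lambda\in\Lambda}\varphi(\lambda)=\sum_{n\in\Z}\varphi(n)$, which equals
$\int_\R\varphi$ by \eqref{eq:poisson}.
\end{proof}


\section{The non-periodic tiling}\label{sec:tiling}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
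Part (i) was checked in Section~\ref{sub:points}.

(ii) Suppose that $\lambda$ lies in a periodic subset of $\Lambda$, with period
$\tau>0$. By (i), $\dist(\lambda+k\tau,\Z)\to0$ as the integer $k$ tends to
infinity. Subtracting consecutive terms of this progression shows that
$\tau\in\Z$, and then $\lambda\in\Z$ as well. So all periodic subsets of $\Lambda$
lie in $\Z$, whereas $\Lambda$ has non-integer points by \eqref{eq:alpha}.

(iii) Take a nonzero Schwartz function $g$ with $\widehat g$ supported in
$(-\frac18,\frac18)$. Let $f$ be the convolution of $|g|^2$ with $e^{-x^2}$,
multiplied by a constant so that $\int_\R f=1$. Then $f$ is a strictly positive
Schwartz function, and $\widehat f(\xi)=0$ for $|\xi|\ge\frac14$. For each
$x\in\R$, Theorem~\ref{thm:sum} applies to $\varphi(y)=f(x-y)$ and gives
$\sum_{\lambda\in\Lambda}f(x-\lambda)=1$.
\end{proof}

This also proves Theorem~\ref{thm:KL}.


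\section{Remarks and open problems}\label{sec:open}

\subsection{}
The progression $4\Z$ was included in \eqref{eq:set} only to make $\Lambda$ a
perturbation of all the integers. By \eqref{eq:poisson}, $f+4\Z$ is a tiling at
level $\frac14$. Hence $\frac43f$ tiles at level $1$ with the set
$\Lambda\setminus4\Z$. By the proof of (ii), this set has no nonempty periodic
subset at all.

\subsection{}
In the language of distributions, Theorem~\ref{thm:sum} says that the Fourier
transform of $\sum_{\lambda\in\Lambda}\delta_\lambda$ coincides with $\delta_0$ on
$(-\frac14,\frac14)$. Kargaev's method, as presented in \cite{KL16}, reaches any
interval $(-a,a)$ with $a<\frac12$. The length of the interval plays no role in
Theorem~\ref{thm:KL}, but one may ask whether these longer intervals can also be
obtained from non-periodic perturbations of $\Z$ given in closed form.

\subsection{}
Kolountzakis and Lev asked in \cite[Section~6]{KL16} whether every function that
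tiles $\R$ also tiles with some finite union of periodic sets, and whether an
indicator function can tile non-periodically at level $1$. Our example answers
neither question, since $f$ is everywhere positive and also tiles with $\Z$.
According to \cite{Tse26}, it is not even known whether the function in a
non-periodic tiling of bounded density can have support of finite measure.


\end{document}
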